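\documentclass[twoside,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\got}[1]{\mathfrak{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Chol}{\mathcal{C}_{\mathrm{hol}}}
\newcommand{\KC}{K_{\C}}
\newcommand{\TC}{T_{\C}}
\newcommand{\GC}{G_{\C}}
\newcommand{\pt}{[\mathrm{pt}]}

\begin{document}

\title[Equations of holomorphic orbit projections]{A direct proof of the equations of the Kirwan polyhedron of a holomorphic coadjoint orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}


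\begin{abstract}
Let $G/K$ be a Hermitian symmetric space of noncompact type. Deltour described the projection to $\got{k}^*$ of a holomorphic coadjoint orbit of $G$ by finitely many inequalities, indexed by Schubert calculus. We give a short proof of his theorem, carried out on the orbit itself. It uses no geometric invariant theory, no stratification, no convexity theorem for moment maps and no symplectic model of the orbit.
\end{abstract}

\maketitle

\section*{Introduction}

The projection of a coadjoint orbit of a compact group to a subgroup is governed by Schubert calculus. This was shown by Klyachko \cite{Kly} for sums of Hermitian matrices and by Berenstein--Sjamaar \cite{BS} in general. Belkale--Kumar \cite{BK} and Ressayre \cite{Res} then reduced the list of inequalities. Deltour \cite{Del} obtained a description of the same kind for a family of noncompact orbits, the holomorphic ones. The purpose of this paper is to give a simpler proof of his result.

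\medskip
Let $G$ be a connected semisimple real Lie group with finite center and no compact factor, for instance a noncompact simple group. Let $\got{g}=\got{k}\oplus\got{p}$ be a Cartan decomposition, and assume that $G/K$ is Hermitian, so that $\got{p}_{\C}=\got{p}^+\oplus\got{p}^-$. Fix a maximal torus $T$ of $K$ and a Weyl chamber $\got{t}^*_+$. Let $\got{R}_c^+$ be the set of positive roots of $K$, $\rho$ their half sum, and $\got{R}_n^{\pm}$ the set of roots in $\got{p}^{\pm}$. The \emph{holomorphic chamber} is
\[
\Chol=\{\Lambda\in\got{t}^*_+\ |\ \langle\beta,\Lambda\rangle>0\text{ for all }\beta\in\got{R}_n^+\}.
\]
For $\Lambda\in\Chol$, set $\Orb_\Lambda=G\cdot\Lambda$. Denoting by $\Phi:\got{g}^*\to\got{k}^*$ the projection, we want to describe the \emph{Kirwan polyhedron} $\Delta_K(\Orb_\Lambda)=\Phi(\Orb_\Lambda)\cap\got{t}^*_+$.

Let $W$ be the Weyl group of $K$, $w_0$ its longest element, and $B\subset\KC$ the Borel subgroup defined by $\got{R}_c^+$. We write $\sigma^B_{w_0w}\in\mathrm{H}^*(\KC/B,\Z)$ for the class of $\overline{BwB}/B$, and $\Theta(\mu)=c_1(\KC\times_B\C_{-\mu})$. For a dominant one parameter subgroup $\lambda$ of $\TC$, let $W_\lambda$ be its stabilizer, $w_\lambda$ the longest element of $W_\lambda$, and $W^\lambda$ the set of longest representatives of $W/W_\lambda$. Put $\got{R}_n^+(\lambda)=\{\beta\in\got{R}_n^+\,|\,\langle\lambda,\beta\rangle>0\}$.

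Let $\mathscr{P}_0$ be the set of triples $(w,w',\lambda)$, with $w,w'\in W^\lambda$, such that
\begin{enumerate}
\item $\lambda$ is dominant and indivisible;
\item $\C\lambda=\bigcap_{\beta\in I}\ker\beta$ for some $I\subseteq\got{R}_n^+$;
\item $\sigma^B_{w_0w}\cdot\sigma^B_{w_0w'}\cdot\prod_{\beta\in\got{R}_n^+(\lambda)}\Theta(\beta)=\sigma^B_{w_0w_\lambda}$;
\item $\langle w\lambda+w'\lambda,\rho\rangle+\sum_{\beta\in\got{R}_n^+(\lambda)}\langle\lambda,\beta\rangle=0$.
\end{enumerate}
By (1) and (2), this set is finite.\footnote{Conditions (3) and (4) are the case $m=0$ of \cite[Theorem 6.1]{Del}. The introduction of the arXiv version of \cite{Del} prints a different formula for (4), which appears to be a misprint. We follow the numbering of that version.}

\begin{thmIntro}[Deltour]
\label{thm:A}
Let $\Lambda\in\Chol$ and $\xi\in\got{t}^*_+$. Then $\xi\in\Delta_K(\Orb_\Lambda)$ if and only if
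\[
\langle w\lambda,\xi\rangle\leq\langle w_0w'\lambda,\Lambda\rangle\quad\text{for all }(w,w',\lambda)\in\mathscr{P}_0.
\]
\end{thmIntro}

In \cite{Del}, the set $\mathscr{P}_0$ is first defined through Ressayre's well covering pairs. We do not need this notion to prove Theorem \ref{thm:A}. To recover the full statement of \cite{Del}, we also check that the two definitions agree.

\begin{thmIntro}[Deltour]
\label{thm:B}
Let $\lambda$ be dominant and $w,w'\in W^\lambda$. The associated pair $(C(w,w'),\lambda)$ is dominant if and only if the product in {\rm(3)} is nonzero. It is well covering if and only if {\rm(3)} and {\rm(4)} hold.
\end{thmIntro}

Deltour's proof starts from the equality $\Delta_K(\Orb_\Lambda)=\Delta_K(K\cdot\Lambda\times\got{p})$, which comes from \cite{Par08} or from the symplectomorphism of \cite{Del13}. It continues with Sjamaar's convexity theorem for affine varieties \cite{Sja}, Ressayre's theorem on a compactification, and a projection of the resulting cone. Paradan later treated more general orbit projections \cite{Par22}. He also passes to a linear model, and then applies his K\"ahler version of Ressayre's theorem \cite{Par21}, which rests on the Kirwan--Ness stratification and on convexity theorems.

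We work on $\Orb_\Lambda$, although $\KC$ does not act on it. The convexity of the bounded domain $G/K$ keeps inside the orbit the only gradient lines that we need, and the inequalities follow. Conversely, if $\xi$ is outside $\Delta_K(\Orb_\Lambda)$, we consider one point of the orbit whose projection is nearest to $\xi$. The first derivative test gives $\lambda$. The Cauchy--Schwarz inequality shows that a certain Schubert intersection is a single point, and the second derivative test shows that it is transverse. A connectedness argument finishes the proof.

Several of these ideas are borrowed. Deriving inequalities from a nonempty Schubert intersection is the method of \cite{HR,Kly,BS}, and monotonicity along the flow is used as in \cite[\S2]{Par21}. Taking the nearest point is the construction of the open stratum of Kirwan and Ness \cite{Kir,Ness}, used for this purpose in \cite[\S3]{Par21}. Our Proposition \ref{prop:nearest} is a one-point version of the arguments of \cite[\S\S4, 6]{Kir}. Vergne--Walter \cite{VW} use the Hessian to obtain transversality for linear representations, without the intersection number one required in (3). The Jacobian argument for Theorem \ref{thm:B} is that of \cite{BK,Res}. Our contribution is to show that these local arguments suffice and apply directly to $\Orb_\Lambda$.

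\medskip
Section \ref{sec:orbits} sets up the complex geometry of the orbit. Section \ref{sec:necessity} shows that the inequalities are necessary, and section \ref{sec:nearest} produces a violated one. Theorem \ref{thm:A} is proved in section \ref{sec:polyhedron}, and Theorem \ref{thm:B} in section \ref{sec:wellcovering}.

\section{Holomorphic coadjoint orbits}
\label{sec:orbits}

\subsection{Notations}

The center of $G$ acts trivially on all our spaces, and dividing by it only rescales the indivisible $\lambda$. So we assume that $G$ is contained in the adjoint group $\GC$ of $\got{g}_{\C}$.

Let $\langle\cdot,\cdot\rangle$ be the Killing form of $\got{g}_{\C}$, and $\|\cdot\|$ the Hermitian norm defined by the Cartan involution. We identify $\got{g}^*$ with $i\got{g}$, and $\got{t}^*$ with $\got{h}=i\got{t}$. Then $\Phi$ is the orthogonal projection $i\got{g}\to i\got{k}$, and $\langle\cdot,\cdot\rangle$ is the Euclidean product on $i\got{k}$. A one parameter subgroup $\lambda$ of $\TC$ is viewed in $\got{h}$ by $\lambda(e^s)=\exp(s\lambda)$. If it acts linearly on $V$, we denote by $V_j$, $V_{\geq0}$ and $V_{<0}$ the parts of weight $j$, of nonnegative weight and of negative weight.

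We call \emph{regular} the interior points of $\got{t}^*_+$. A regular $\Lambda\in\Chol$ has stabilizer $T$ in $G$. We abbreviate $\Delta_K(\Orb_\Lambda)$ to $\Delta(\Lambda)$, without assuming that this set is convex. We shall use the classical inequality
\begin{equation}
\label{eq:dist}
\|k\xi-\xi'\|\geq\|\xi-\xi'\|\qquad(k\in K,\ \xi,\xi'\in\got{t}^*_+).
\end{equation}

The estimate in the next proof is standard, see \cite[\S2.2]{Par15}.

\begin{lem}
\label{lem:closed}
The set of pairs $(\xi,\Lambda)$ with $\xi\in\Delta(\Lambda)$ is closed in $\got{t}^*_+\times\Chol$.
\end{lem}

\begin{proof}
Write $g=k\exp X$, with $k\in K$ and $X\in\got{p}$. The operator $\ad X$ is symmetric on $i\got{g}$ and exchanges $i\got{k}$ and $i\got{p}$. Hence $\Phi(g\Lambda)=k\cosh(\ad X)\Lambda$, and
\[
\|\Phi(g\Lambda)\|\,\|\Lambda\|\geq\langle\cosh(\ad X)\Lambda,\Lambda\rangle\geq\tfrac12\|[X,\Lambda]\|^2\geq\tfrac12\|X\|^2\min_{\beta\in\got{R}_n^+}\langle\beta,\Lambda\rangle^2.
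\]
So if $(\Phi(g_n\Lambda_n),\Lambda_n)$ converges in $\got{t}^*_+\times\Chol$, then $(g_n)$ has a convergent subsequence.
\end{proof}

\subsection{The bounded realization}

We need the following classical theorem on Hermitian symmetric spaces, see \cite[Theorem 7.129]{Kna} and, for the convexity, \cite{Wolf}.

\begin{thm}[Harish-Chandra, Hermann]
Let $P^+=\exp\got{p}^+$. The map $(Z,k,p)\mapsto\exp(Z)kp$ is an open embedding of $\got{p}^-\times\KC\times P^+$ into $\GC$. Moreover, $G\cap\KC P^+=K$ and $G\KC P^+=\exp(\mathcal{D})\KC P^+$, where $\mathcal{D}$ is a $K$-stable convex open neighborhood of $0$ in $\got{p}^-$.
\end{thm}

Let $B^-$ be the Borel subgroup of $\KC$ opposite to $B$, and $Q=B^-P^+$. The map $(kB,Z)\mapsto\exp(Z)kw_0Q$ is a $\KC$-equivariant open embedding of $\KC/B\times\got{p}^-$ into $\GC/Q$. Since $\KC=KB^-$, it takes $\KC/B\times\mathcal{D}$ onto $GQ/Q\cong G/T$. Set
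\[
Y=\KC/B\times\KC/B\times\got{p}^-,\qquad M=\KC/B\times\KC/B\times\mathcal{D}.
\]
The group $\KC$ acts diagonally on $Y$, and $K$ preserves the open subset $M$. For $X\in\got{k}_{\C}$, let $X_Y$ be the vector field of the flow $\exp(sX)$ on $Y$.

For regular $\xi\in\got{t}^*_+$ and regular $\Lambda\in\Chol$, we thus have a $K$-equivariant identification $M\cong K\xi\times\Orb_\Lambda$. It sends $(kB,k'B,0)$ to $(k\xi,k'w_0\Lambda)$ for $k,k'\in K$. We define the $K$-equivariant map
\[
\Psi:M\to i\got{k},\qquad\Psi(a,x)=a-\Phi(x).
\]
The next lemma is the usual property of the Kirillov--Kostant--Souriau metric. We include the computation to fix the signs.

\begin{lem}
\label{lem:gradient}
There is a $K$-invariant Hermitian metric on $M$, a product on $K\xi\times\Orb_\Lambda$, for which the gradient of $\langle\Psi,X\rangle$ is $X_Y$ for all $X\in i\got{k}$.
\end{lem}

\begin{proof}
The tangent space of $\Orb_\Lambda\subset\GC/Q$ at $\Lambda$ is the sum $\got{m}$ of the root spaces $\got{g}_\gamma$, $\gamma\in\got{R}_c^+\cup\got{R}_n^-$. Denote by a bar the conjugation with respect to $\got{g}$, and put $h(A,A')=-2\langle\Lambda,[A,\bar{A'}]\rangle$ on $\got{m}$. The root spaces are orthogonal for $h$. For nonzero $A\in\got{g}_\gamma$, we have $h(A,A)=-2\langle\gamma,\Lambda\rangle\langle A,\bar A\rangle>0$, because $\langle A,\bar A\rangle$ is negative for compact $\gamma$ and positive otherwise. So $h$ defines a $G$-invariant Hermitian metric on $\Orb_\Lambda$.

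Write $X\in i\got{g}$ as $A'-\bar{A'}$ modulo $\got{h}$, with $A'\in\got{m}$. Its vector field has value $A'$ at $\Lambda$. A vector $A\in\got{m}$ is the velocity of the curve $\exp(s(A+\bar A))\Lambda$, along which $-\langle\cdot,X\rangle$ has derivative
\[
-\langle\Lambda,[A'-\bar{A'},A+\bar A]\rangle=\operatorname{Re}h(A,A').
\]
So the gradient of $-\langle\cdot,X\rangle$ is the vector field of $X$ at $\Lambda$. As this holds for all $X\in i\got{g}$, it holds at every point by $G$-invariance. For the factor $K\xi$, repeat the computation with $K$, $-\xi$ and $\got{m}=\bigoplus_{\alpha\in\got{R}_c^+}\got{g}_{-\alpha}$.
\end{proof}

\subsection{Stabilizers}

\begin{lem}
\label{lem:generic}
Let $\Lambda\in\Chol$ be regular.
\begin{enumerate}
\item[(a)] The set $\Delta(\Lambda)$ has nonempty interior in $\got{h}$.
\item[(b)] There is a finite union $\Sigma\subset\got{h}$ of affine subspaces of codimension two with the following property. If $x\in\Orb_\Lambda$ and $\Phi(x)\in\got{h}\setminus\Sigma$, then the centralizer of $x$ in $\got{h}$ has dimension at most one, and equals $\got{h}_I:=\bigcap_{\beta\in I}\ker\beta$ for some $I\subseteq\got{R}_n^+$.
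\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $Z\in\mathcal{D}$ with all root components nonzero. An element of $\got{k}$ fixing $(B,Z)\in\Orb_\Lambda$ lies in $\got{t}$ and commutes with $\got{p}$. It is zero, since $\got{p}$ generates $\got{g}$. By Lemma \ref{lem:gradient}, $\Phi:\Orb_\Lambda\to i\got{k}$ is a submersion at this point. So $\Phi(\Orb_\Lambda)=K\cdot\Delta(\Lambda)$ has an interior point, and hence so does $\Delta(\Lambda)$.

(b) Let $x=g\Lambda$ with $\Phi(x)\in\got{h}$. Its centralizer in $\got{h}$ is $\got{h}_I$, where $I$ is the set of $\beta\in\got{R}_n^+$ such that $x$ has a nonzero component in $\got{g}_\beta$. For $H\in\got{h}_I$, the element $g^{-1}H$ commutes with $\Lambda$, so it lies in $GH\cap\got{h}$. This set is finite, since the roots take on it values that are eigenvalues of $\ad H$. Thus $\langle\Phi(x),H\rangle=\langle\Lambda,g^{-1}H\rangle$ belongs to a finite set depending only on $H$ and $\Lambda$. To obtain $\Sigma$, apply this to two fixed independent vectors of each $\got{h}_I$ of dimension at least two.
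\end{proof}

\section{Necessity of the inequalities}
\label{sec:necessity}

In this section, $\lambda$ is a dominant one parameter subgroup of $\TC$ and $w,w'\in W^\lambda$. Let $L$ be the centralizer of $\lambda$ in $\KC$, and $P\supseteq B$ the parabolic subgroup with Lie algebra $(\got{k}_{\C})_{\geq0}$. We write
\[
c=c(w,w')=\langle w\lambda,\xi\rangle-\langle w_0w'\lambda,\Lambda\rangle.
\]

\subsection{Attracting sets}

By the Bruhat decomposition, the connected components of the fixed point set of $\lambda$ in $Y$ are the sets
\[
C=C(w,w')=Lw^{-1}B/B\times Lw'^{-1}B/B\times\got{p}^-_0.
\]
The points $y$ such that $\lim_{t\to0}\lambda(t)y\in C$ form the smooth $P$-stable variety
\[
C^+=C^+(w,w')=Pw^{-1}B/B\times Pw'^{-1}B/B\times\got{p}^-_{\geq0}.
\]
For $y\in C$, we have $T_yC^+=(T_yY)_{\geq0}$. The weights of $\lambda$ on the tangent space of $\KC/B$ along $Lw^{-1}B/B$ are the $-\langle w\lambda,\alpha\rangle$, $\alpha\in\got{R}_c^+$. The negative ones add up to
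\[
-\tfrac12\sum_{\alpha\in\got{R}_c^+}\bigl(|\langle w\lambda,\alpha\rangle|+\langle w\lambda,\alpha\rangle\bigr)=-\langle\lambda+w\lambda,\rho\rangle.
\]
The weights of $(\got{k}_{\C})_{<0}$ add up to $-2\langle\lambda,\rho\rangle$. So, for any $y\in C$, the left-hand side of condition (4) is
\begin{equation}
\label{eq:delta}
\delta=\operatorname{Tr}\bigl(\lambda\,|\,(\got{k}_{\C})_{<0}\bigr)-\operatorname{Tr}\bigl(\lambda\,|\,(T_yY)_{<0}\bigr).
\end{equation}

\begin{lem}
\label{lem:flow}
Let $\xi$ and $\Lambda$ be regular. The function $\langle\Psi,\lambda\rangle$ is equal to $c$ on $M\cap C$, and is at least $c$ on $M\cap\overline{C^+}$.
\end{lem}

\begin{proof}
Its gradient $\lambda_Y$ vanishes on the connected manifold $M\cap C$, and its value at the point $(w^{-1}B,w'^{-1}B,0)$ is $c$. This proves the first claim.

Let $y\in M\cap C^+$, with last coordinate $Z\in\got{p}^-_{\geq0}$. The map $t\mapsto\lambda(t)Z$ is polynomial, and sends the unit circle into $KZ\subset\mathcal{D}$. Since $\mathcal{D}$ is convex, it sends the closed unit disc into $\mathcal{D}$, by the maximum principle. Hence $\exp(s\lambda)y$, $-\infty<s\leq0$, is a gradient line in $M$ going from a point of $M\cap C$ to $y$. Thus $\langle\Psi(y),\lambda\rangle\geq c$.

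Finally, $\overline{C^+}$ is the union of the $C^+(u,u')$ with $u\leq w$ and $u'\leq w'$ in the Bruhat order. For such elements, $u\lambda-w\lambda$ and $u'\lambda-w'\lambda$ are nonnegative combinations of $\got{R}_c^+$. As $\xi$ and $-w_0\Lambda$ are dominant, $c(u,u')\geq c(w,w')$.
\end{proof}

\subsection{The Schubert intersection}
\label{subsec:schubert}

Let $F=\KC/P$, on which $K$ acts transitively, and let $F_w=\overline{BwP}/P$. Each $Z\in\got{p}^-$ defines a section $s_Z:gP\mapsto[g,g^{-1}Z]$ of the vector bundle $\mathcal{E}=\KC\times_P(\got{p}^-/\got{p}^-_{\geq0})$. For $y=(g_1B,g_2B,Z)\in Y$, put
\begin{equation}
\label{eq:S}
S(y)=\{gP\in F\ |\ g^{-1}y\in\overline{C^+}\}=g_1F_w\cap g_2F_{w'}\cap\{s_Z=0\},
\end{equation}
and consider the class
\[
\kappa=[F_w]\cdot[F_{w'}]\cdot c_{\mathrm{top}}(\mathcal{E})\in\mathrm{H}^*(F,\Z).
\]
The pullback to $\KC/B$ is injective, and sends $[F_w]$ to $\sigma^B_{w_0w}$ and $\pt$ to $\sigma^B_{w_0w_\lambda}$. The pullback of $\mathcal{E}$ is filtered by the line bundles $\KC\times_B\C_{-\beta}$, $\beta\in\got{R}_n^+(\lambda)$. So the product in condition (3) is the pullback of $\kappa$, and (3) means $\kappa=\pt$.

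\begin{prop}
\label{prop:necessity}
If $\kappa\neq0$, then $\langle w\lambda,\xi\rangle\leq\langle w_0w'\lambda,\Lambda\rangle$ for all $\Lambda\in\Chol$ and all $\xi\in\Delta(\Lambda)$.
\end{prop}

\begin{proof}
We prove that $c\leq\|\lambda\|\,\|\xi-\Phi(g\Lambda)\|$ for all $\xi\in\got{t}^*_+$, $\Lambda\in\Chol$ and $g\in G$. By continuity, we may assume that $\xi$ and $\Lambda$ are regular. Let $y=(\xi,g\Lambda)\in M$. The three factors of $\kappa$ are supported on the three closed sets in \eqref{eq:S}, so $S(y)$ is nonempty. Choose $k\in K$ with $kP\in S(y)$. By Lemma \ref{lem:flow},
\[
c\leq\langle\Psi(k^{-1}y),\lambda\rangle\leq\|\lambda\|\,\|\Psi(y)\|.\qedhere
\]
\end{proof}

\section{The nearest point}
\label{sec:nearest}

\begin{prop}
\label{prop:nearest}
Let $\Lambda\in\Chol$ and $\xi\in\got{t}^*_+\setminus\Delta(\Lambda)$ be regular. Let $\xi'$ be a point of $\Delta(\Lambda)$ nearest to $\xi$, and assume that $\xi'$ is regular and not in $\Sigma$. Then there exists $(w,w',\lambda)\in\mathscr{P}_0$ such that $\langle w\lambda,\xi\rangle>\langle w_0w'\lambda,\Lambda\rangle$.
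\end{prop}

\begin{proof}
\emph{Step 1: the triple.} Choose $x\in\Orb_\Lambda$ with $\Phi(x)=\xi'$. By \eqref{eq:dist}, the function $f=\frac12\|\Psi\|^2$ attains its minimum on $M$ at $(\xi,x)$. By Lemma \ref{lem:gradient}, its gradient there is the value of the vector field $(\xi-\xi')_Y$. So $\xi-\xi'$ commutes with $x$, and Lemma \ref{lem:generic}(b) gives $\R(\xi-\xi')=\got{h}_I$ for some $I\subseteq\got{R}_n^+$. In particular, this line is rational.

Choose $n$ in the normalizer of $T$ in $K$ such that $n(\xi-\xi')$ is dominant, and set $y=n(\xi,x)$. Then $y$ is again a minimum of $f$, and
\[
\Psi(y)=r\lambda,\qquad r>0,
\]
where $\lambda$ satisfies (1). It also satisfies (2), because $W$ permutes $\got{R}_n^+$. The point $y$ is fixed by $\lambda$, so it lies in some $C=C(w,w')$. Lemma \ref{lem:flow} gives
\[
c(w,w')=r\|\lambda\|^2>0.
\]
It remains to check (3) and (4).

\smallskip
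\emph{Step 2: $S(y)$ is the single point $eP$.} Clearly $eP\in S(y)$. Let $kP\in S(y)$, with $k\in K$. By Lemma \ref{lem:flow},
\[
r\langle k^{-1}\lambda,\lambda\rangle=\langle\Psi(k^{-1}y),\lambda\rangle\geq r\|\lambda\|^2.
\]
The equality case of the Cauchy--Schwarz inequality forces $k^{-1}\lambda=\lambda$. So $k\in P$.

\smallskip
\emph{Step 3: transversality.} The map $X\mapsto X_Y(y)$ from $\got{k}_{\C}$ to $T_yY$ preserves the weights of $\lambda$. We claim that its restriction
\[
\tau:(\got{k}_{\C})_{<0}\longrightarrow(T_yY)_{<0}
\]
is bijective. Recall that $X\mapsto\exp(X)P$ identifies $(\got{k}_{\C})_{<0}$ with an open subset of $F$. If $\tau(X)=0$, then $\exp X$ fixes $y$. So $\exp(X)P\in S(y)$, and $X=0$ by Step 2.

Now let $v=\sum_{j<0}v_j\in(T_yY)_{<0}$ be orthogonal to the image of $\tau$. Distinct weight spaces are orthogonal, so $v$ is orthogonal to $X_Y(y)$ for all $X\in\got{k}_{\C}$. By Lemma \ref{lem:gradient}, $d_y\Psi(v)=0$. Write
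\[
f=\tfrac12\|\Psi-r\lambda\|^2+r\langle\Psi,\lambda\rangle-\tfrac12r^2\|\lambda\|^2.
\]
At $y$, the Hessian of the first term takes the value $\|d_y\Psi(v)\|^2=0$ on $v$. The Hessian of $\langle\Psi,\lambda\rangle$ is given by the linearization of its gradient $\lambda_Y$, which is multiplication by $j$ on $(T_yY)_j$. Since $y$ is a minimum,
\[
0\leq\operatorname{Hess}_yf(v,v)=r\sum_{j<0}j\,\|v_j\|^2.
\]
Hence $v=0$, which proves the claim.

\smallskip
\emph{Step 4: conclusion.} Since $\tau$ is an isomorphism preserving weights, \eqref{eq:delta} gives (4). Next, $\overline{C^+}$ coincides with $C^+$ near $y$, and $T_yC^+=(T_yY)_{\geq0}$. So Step 3 says that the map $X\mapsto\exp(-X)y$, defined on the chart $(\got{k}_{\C})_{<0}$ of $F$, is transverse to $C^+$ at $0$, and that $C^+$ has codimension $\dim F$. The three sets in \eqref{eq:S} are the preimages of the three factors of $\overline{C^+}$. Thus they are smooth at $eP$, the section $s_Z$ is transverse to zero there, and the three sets meet transversally in complementary codimensions. By Step 2, they meet nowhere else. Therefore $\kappa=\pt$, which is (3).
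\end{proof}

\section{The moment polyhedron $\Delta_K(\Orb_\Lambda)$}
\label{sec:polyhedron}

\subsection{Proof of Theorem \ref{thm:A}}
\label{subsec:proofA}

Let $\mathscr{P}_1\subseteq\mathscr{P}_0$ be the set of all triples constructed in the proof of Proposition \ref{prop:nearest}, as $\Lambda$, $\xi$ and the choices vary. Let $\Pi(\Lambda)$ be the closed convex set of all $\xi\in\got{t}^*_+$ satisfying the inequalities indexed by $\mathscr{P}_1$. By Proposition \ref{prop:necessity}, all the inequalities indexed by $\mathscr{P}_0$ hold on $\Delta(\Lambda)$. In particular $\Delta(\Lambda)\subseteq\Pi(\Lambda)$, and it suffices to prove the reverse inclusion.

Assume first that $\Lambda$ is regular. Let $U$ be the interior of $\Pi(\Lambda)$ with $\Sigma$ removed. By Lemma \ref{lem:generic}, this open set is connected, is dense in $\Pi(\Lambda)$, and meets $\Delta(\Lambda)$. All its points are regular. By Lemma \ref{lem:closed}, $\Delta(\Lambda)$ is closed.

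We claim that $U\cap\Delta(\Lambda)$ is open. Let $\xi_0$ be one of its points, and suppose that $U$ contains the open ball of center $\xi_0$ and radius $2\varepsilon$. If $\|\xi-\xi_0\|<\varepsilon$, then a point $\xi'$ of $\Delta(\Lambda)$ nearest to $\xi$ lies in this ball. If $\xi$ were not in $\Delta(\Lambda)$, Proposition \ref{prop:nearest} would give $\xi\notin\Pi(\Lambda)$, which is false. This proves the claim. By connectedness $U\subseteq\Delta(\Lambda)$, and taking closures gives $\Pi(\Lambda)\subseteq\Delta(\Lambda)$.

Now let $\Lambda\in\Chol$ be arbitrary, and $\xi\in\Pi(\Lambda)$. Fix a regular $\Lambda_1\in\Chol$. We have $\Lambda_1\in\Delta(\Lambda_1)\subseteq\Pi(\Lambda_1)$, and the inequalities are linear in $(\xi,\Lambda)$. So, for all $\varepsilon>0$,
\[
\xi+\varepsilon\Lambda_1\in\Pi(\Lambda+\varepsilon\Lambda_1)=\Delta(\Lambda+\varepsilon\Lambda_1).
\]
Letting $\varepsilon$ tend to $0$, Lemma \ref{lem:closed} gives $\xi\in\Delta(\Lambda)$. \qed

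\begin{rem}
If $G$ is allowed to have compact factors, they only multiply $\Delta(\Lambda)$ by a point. One then adds the equations saying that $\xi$ and $\Lambda$ agree on these factors.
\end{rem}

\subsection{The example of $SU(n,1)$}

Let $n\geq2$. The roots $\beta_1,\ldots,\beta_n$ of $\got{p}^+$ form a basis of $\got{h}$, permuted by $W$, and $\got{R}_c^+=\{\beta_i-\beta_j\,|\,i<j\}$. Let $(\lambda_i)$ be the dual basis, and $\xi_i=\langle\lambda_i,\xi\rangle$. Conditions (1) and (2) leave only $-\lambda_n$ and $\lambda_1$, and in both cases $F=\mathbb{P}^{n-1}$.

For $\lambda=-\lambda_n$, we have $\mathcal{E}=0$. With $w\lambda=-\lambda_i$ and $w'\lambda=-\lambda_j$, condition (3) reads $i+j=n+1$. For $\lambda=\lambda_1$, we have $\mathcal{E}=\mathcal{O}(1)$. With $w\lambda=\lambda_i$ and $w'\lambda=\lambda_j$, it reads $i+j=n+2$. Condition (4) holds in both cases, since $\langle\lambda_i,\rho\rangle=\frac{n+1}{2}-i$. We recover the interlacing inequalities of \cite[\S7.2]{Del}:
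\[
\xi_1\geq\Lambda_1\geq\xi_2\geq\Lambda_2\geq\cdots\geq\xi_n\geq\Lambda_n.
\]

\section{Well covering pairs}
\label{sec:wellcovering}

This section only serves to compare our statement with that of \cite{Del}. We keep the notations of section \ref{sec:necessity}, and consider the map
\[
\eta:\KC\times_PC^+\to Y,\qquad[g,y]\mapsto gy.
\]
Following \cite{Res}, the pair $(C,\lambda)$ is \emph{dominant} if $\eta$ is dominant. It is \emph{well covering} if $\eta$ is an open immersion on $\KC\times_P\Omega$, for some $P$-stable Zariski open subset $\Omega$ of $C^+$ meeting $C$. In \cite{Del}, the factor $\got{p}^-$ is compactified to $\mathbb{P}(\got{p}^-\oplus\C)$, and the pair is denoted by $(C(w,w',0),\lambda)$. Our $Y$, $C$ and $C^+$ are dense open subsets of their counterparts there, so the two notions are unchanged.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The fiber $\eta^{-1}(y)$ is the part of $S(y)$ lying in the open cells of the two Schubert varieties. The sections $s_Z$ generate $\mathcal{E}$. So, by the Bertini and Kleiman theorems \cite{Kle}, for general $y$ the set $S(y)$ is a generically transverse intersection, of class $\kappa$, in which this part is dense. Therefore $\eta$ is dominant if and only if $\kappa\neq0$, and birational if and only if $\kappa=\pt$.

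Assume that $\eta$ is birational. By Zariski's main theorem, it is an open immersion on the $\KC$-stable open set where its differential is invertible. We must show that this set contains a point $[e,y]$ with $y\in C$ if and only if $\delta=0$.

Exponential coordinates on the big cells centered at $y_0=(w^{-1}B,w'^{-1}B,0)$ identify an open subset of $Y$ with $V=T_{y_0}Y$, equivariantly for $\lambda$. In this chart, $C^+$ is $V_{\geq0}$ and $C$ is $V_0$. For $z\in V_{\geq0}$, let $J(z)$ be the determinant, in fixed bases, of
\[
(\got{k}_{\C})_{<0}\longrightarrow V/V_{\geq0},\qquad X\longmapsto X_Y(z).
\]
The differential of $\eta$ at $[e,z]$ is invertible exactly when $J(z)\neq0$. So $J$ is a nonzero polynomial on $V_{\geq0}$. By \eqref{eq:delta}, it satisfies $J(\lambda(t)z)=t^{-\delta}J(z)$. If $\delta\neq0$, then $J$ vanishes on $V_0$. If $\delta=0$, letting $t\to0$ shows that $J$ factors through the projection onto $V_0$, so it does not vanish identically on $V_0$.
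\end{proof}

We finally recover the most precise form of Deltour's result, \cite[Theorem 7.2]{Del}.

\begin{cor}
Let $\mathscr{P}$ be a set of dominant pairs $(C(w,w'),\lambda)$. Assume that it contains every well covering pair such that $\lambda$ is dominant indivisible and $(\KC)_y^\circ=\lambda(\C^*)$ for some $y\in C(w,w')$. Then, for all $\Lambda\in\Chol$, the inequalities $\langle w\lambda,\xi\rangle\leq\langle w_0w'\lambda,\Lambda\rangle$ indexed by $\mathscr{P}$ define $\Delta_K(\Orb_\Lambda)$ in $\got{t}^*_+$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:B} and Proposition \ref{prop:necessity}, these inequalities hold on $\Delta(\Lambda)$. By subsection \ref{subsec:proofA}, it is enough to show that $\mathscr{P}$ contains the pairs coming from $\mathscr{P}_1$. These are well covering, by Theorem \ref{thm:B}. It remains to compute the stabilizer of the point $y$ in the proof of Proposition \ref{prop:nearest}.

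As $\xi'$ is regular, we may identify $M$ with $K\xi'\times\Orb_\Lambda$ instead of $K\xi\times\Orb_\Lambda$. For the corresponding map $\Psi'$ and metric, we have $\Psi'(y)=0$. Suppose that $X+iX'$ fixes $y$, with $X,X'\in i\got{k}$. By Lemma \ref{lem:gradient} and equivariance,
\[
\|X_Y(y)\|^2=-\bigl\langle d_y\Psi'\bigl((iX')_Y\bigr),X\bigr\rangle=-\langle[iX',\Psi'(y)],X\rangle=0.
\]
So both $X$ and $X'$ fix $y$. They lie in $\got{h}$, since the first coordinate of $y$ is $nB$. By Lemma \ref{lem:generic}(b), they lie in $\R\lambda$. Hence $(\KC)_y^\circ=\lambda(\C^*)$.
\end{proof}

\end{document}
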